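\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Small Sets of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A46; Secondary 42A55, 43A05, 60G25}
\keywords{small $p$ sets, Riesz sets, predictive sets, Riesz products, convolution powers, Rajchman sets}

\begin{document}

\begin{abstract}
A set $E\subset\Z$ is called small $p$ if the convolution of any $p$ measures with spectrum in $E$ is absolutely continuous. It was shown recently that a small $2$ set need not be small $1$. We prove that for every $p$ there is a small $p+1$ set which is not small $p$. This holds for the circle and for every infinite compact abelian group, and it can be witnessed by a probability measure. One half of the proof comes from linear prediction for singular measures, and the other from mixing Riesz products along random hyperplanes over a finite field.
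\end{abstract}

\maketitle

\section{Introduction}

A singular measure on the circle can have an absolutely continuous convolution square \cite{WW}. More generally, if $0\le a_i\le1$, $\sum a_i^{2p}=\infty$ and $\sum a_i^{2p+2}<\infty$, then the Riesz product $\prod(1+a_i\cos 2\pi4^ix)$ has a singular $p$-th power and an absolutely continuous $(p+1)$-st power. Here the smoothing is due to the size of the Fourier coefficients. It can also be due to their position alone. Wallen \cite{Wa} showed that $\mu*\mu$ is absolutely continuous whenever the gaps between the non-zero Fourier coefficients of $\mu$ tend to infinity. Results of this kind led Dressler, Parker and Pigno \cite{DPP} to the following notion.

\begin{definition}
A set $E\subset\Z$ is \emph{small $p$} if $\mu_1*\cdots*\mu_p$ is absolutely continuous for all measures $\mu_1,\ldots,\mu_p$ on the circle whose Fourier coefficients vanish outside $E$.
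\end{definition}

The small $1$ sets are the Riesz sets of Meyer \cite{Me}, and a small $p$ set is small $p+1$. So the definition gives an increasing chain of classes, and the basic problem is to decide which of them are distinct. The Riesz products above do not help, since for $a_i=1$ the same frequencies carry a measure all of whose powers are singular.

The first two classes were separated only recently, by Ohrysko \cite{Oh}, who constructed a small $2$ set which is not Riesz in the dual of every infinite compact abelian group. The classical criteria of Glicksberg \cite{Gl}, Wallen \cite{Wa}, Graham \cite{Gr} and Pigno \cite{Pi} also concern two factors. We know of no earlier example of a set which is small $p$ for some $p$ but is not small $2$, so it remained possible that the chain stops at $p=2$. We show that it never stops. The results are as follows.

\smallskip
\noindent\textbf{A sufficient condition: }If $E\cap(E+k_1)\cap\cdots\cap(E+k_p)$ is a Riesz set as the shifts $k_i$ run through predictive sets, then $E$ is small $p+1$ (Theorem \ref{thm:criterion}).

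\smallskip
\noindent\textbf{Sets of every order: }For every $p$ there is a small $p+1$ set which is not small $p$ (Theorem \ref{thm:main}). It can be taken to be the spectrum of a probability measure with singular $p$-th power (Theorem \ref{thm:positive}). Both statements hold on every infinite compact abelian group (Theorem \ref{thm:groups}).

\smallskip
\noindent\textbf{Beyond every order: }There is a Rajchman set which is not small $p$ for any $p$ (Theorem \ref{thm:rajchman}).

\smallskip
The general form of our sufficient condition uses the work of Chandgotia and Weiss \cite{CW} on predictive sets. They view a singular measure as the spectral measure of a zero entropy Gaussian process, and show by the chain rule for entropy that such a process can be predicted from rather sparse sets of times. In the other direction, they use Riesz products to confine all the correlations of such a process to a symmetric infinite parallelepiped. Predicting once for each convolution factor but the first gives the sufficient condition, which our examples need only for complements of finite sets. These examples are also built from Riesz products inside a parallelepiped, thinned out until the condition holds.

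The idea of deleting frequencies from an infinite product at a summable cost in $L^1$ appears in \cite{Oh}. So does, for Boolean groups, a splitting of the new frequencies according to the old ones. What is new here is a way of doing this which leaves the $p$-th convolution power singular. It rests on Proposition \ref{prop:hyperplanes}, a statement about hyperplanes over a finite field.

Section \ref{sec:notation} fixes notation and Section \ref{sec:prediction} proves the sufficient condition. Section \ref{sec:hyperplanes} contains the combinatorial construction, from which we derive the main theorem in Section \ref{sec:main}. Probability measures are treated in Section \ref{sec:positive} and Rajchman sets in Section \ref{sec:rajchman}. Section \ref{sec:groups} passes from the circle to compact abelian groups.

\section{Notation}\label{sec:notation}

We write $\N=\{1,2,\ldots\}$, $\lambda$ for Lebesgue measure on $\T=\mathbb R/\Z$, and $e_k(x):=e^{2\pi ikx}$. A \emph{measure} is a finite complex Borel measure, and a \emph{polynomial} is a trigonometric polynomial. An integrable function $f$ is identified with the measure $f\lambda$. The \emph{spectrum} of $\mu$ is
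$$\supp(\hat\mu):=\{k\in\Z~:~\hat\mu(k)\ne0\},\qquad \hat\mu(k):=\int e_{-k}\,d\mu,$$
and $M_E$ is the space of measures with spectrum in $E$. We write $\mu=\mu_a+\mu_s$ for the Lebesgue decomposition and $\mu^{*p}$ for the $p$-th convolution power. The absolutely continuous measures form a norm closed ideal under convolution.

All our examples live in one parallelepiped. Let $\theta_i:=4^i$ for $i\in\N$. A \emph{word} is a sum $w=\sum_iw_i$ whose \emph{letters} $w_i\in\{0,\theta_i,-\theta_i\}$ are zero for all but finitely many \emph{places} $i$. It is a word \emph{on} $I\subset\N$ if $w_i=0$ for $i\notin I$. If two lists of letters last differ at the place $i$, then their sums differ by more than $4^i/3$. Putting $U_m:=4^m\Z$, we therefore have the following.
\begin{enumerate}
\item[(W1)] A word determines its letters.
\item[(W2)] For every $t$ there is $N(t)\in\N$ such that two words which differ by $t$ have the same letters at all places $i>N(t)$.
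\item[(W3)] The sets $U_m$ decrease to $\{0\}$, and $U_m$ contains every word on $\{m+1,m+2,\ldots\}$.
\end{enumerate}
We write $|w|$ for the number of non-zero letters of $w$.

Suppose that the spectra of two polynomials $f$ and $g$ consist of words on disjoint sets $I$ and $I'$. Then the spectrum of $fg$ consists of words on $I\cup I'$, and by (W1)
\begin{equation}\label{eq:product}
\widehat{fg}(v+w)=\hat f(v)\,\hat g(w)\qquad\text{for words $v$ on $I$ and $w$ on $I'$.}
\end{equation}
In particular, for finite $I$ the Riesz product
$$r_I:=\prod_{i\in I}(1+\cos2\pi\theta_ix)\ge0$$
has coefficient $2^{-|w|}$ at every word $w$ on $I$, and no other frequencies.

\section{Smallness from prediction}\label{sec:prediction}

Following \cite{CW}, a set $P\subset\N$ is \emph{predictive} if $X_0$ is a measurable function of $(X_{-k})_{k\in P}$ for every finite-valued stationary process of zero entropy. We need only a linear consequence of this property.

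\begin{definition}
A set $P\subset\Z$ is \emph{linearly predictive} if, for every singular non-negative measure $\sigma$, the constant function $1$ lies in the closed linear span of $\{e_k:k\in P\}$ in $L^2(\sigma)$.
\end{definition}

\begin{theorem}[{\cite[Sections 3 and 5]{CW}}]\label{thm:CW}
If $Q\subset\N$ has positive upper density, then $(Q-Q)\cap\N$ is predictive. Every predictive set is linearly predictive.
\end{theorem}

Taking $Q=m\N$ with $m$ large, we see that the complement of any finite set is linearly predictive. This is the case used in our examples. It is proved again, for general groups, in Section \ref{sec:groups}.

The next lemma says that prediction recovers a convolution from its modulations.

\begin{lemma}\label{lem:onestep}
Let $P$ be linearly predictive and let $\alpha,\beta$ be measures. If $\alpha*(e_k\beta)$ is absolutely continuous for all $k\in P$, then so is $\alpha*\beta$.
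\end{lemma}

\begin{proof}
For $k\in P$, the measure $\alpha*(e_k\beta_s)=\alpha*(e_k\beta)-\alpha*(e_k\beta_a)$ is absolutely continuous. Choose polynomials $h_n$ with spectrum in $P$ which converge to $1$ in $L^2(|\beta_s|)$. Then $h_n\beta_s\to\beta_s$ in norm. Thus $\alpha*\beta_s$ is a norm limit of the absolutely continuous measures $\alpha*(h_n\beta_s)$. Finally, $\alpha*\beta_a$ is absolutely continuous as well.
\end{proof}

Suppose we are given a linearly predictive set $P_1$, for each $k_1\in P_1$ a linearly predictive set $P_2(k_1)$, and so on up to $P_p(k_1,\ldots,k_{p-1})$. For $j\le p$, call $(k_1,\ldots,k_j)$ \emph{admissible} if $k_i\in P_i(k_1,\ldots,k_{i-1})$ for all $i\le j$.

\begin{theorem}\label{thm:criterion}
Let $E_0,\ldots,E_p\subset\Z$. Suppose that
$$E_0\cap(E_1+k_1)\cap\cdots\cap(E_p+k_p)$$
is a Riesz set for all admissible $(k_1,\ldots,k_p)$. Then $\mu_0*\cdots*\mu_p$ is absolutely continuous whenever $\mu_i\in M_{E_i}$ for all $i$.
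\end{theorem}

\begin{proof}
We show by downward induction on $j$ that
$$\mu_0*(e_{k_1}\mu_1)*\cdots*(e_{k_j}\mu_j)*\mu_{j+1}*\cdots*\mu_p$$
is absolutely continuous for all admissible $(k_1,\ldots,k_j)$. For $j=p$ its spectrum lies in a Riesz set. To pass from $j$ to $j-1$, apply Lemma \ref{lem:onestep} with $P=P_j(k_1,\ldots,k_{j-1})$, with $\beta=\mu_j$, and with $\alpha$ the convolution of the other factors. The case $j=0$ is the theorem.
\end{proof}

\begin{corollary}\label{cor:translates}
Suppose that any $p+1$ distinct translates $E+t_0,\ldots,E+t_p$ (that is, the $t_i$ are distinct) intersect in a Riesz set. Then $E$ is small $p+1$. Moreover $|\mu_0|*\cdots*|\mu_p|$ is absolutely continuous for all $\mu_0,\ldots,\mu_p\in M_E$.
\end{corollary}

\begin{proof}
Fix $a_0,\ldots,a_p\in\Z$ and let $E_i:=E+a_i$. Let $P_j(k_1,\ldots,k_{j-1})$ be the set of $k$ for which $a_j+k$ differs from each of $a_0,a_1+k_1,\ldots,a_{j-1}+k_{j-1}$. This is the complement of a finite set. By Theorem \ref{thm:criterion}, $(e_{a_0}\mu_0)*\cdots*(e_{a_p}\mu_p)$ is absolutely continuous. Taking all $a_i=0$ gives the first claim. The second follows because $|\mu_i|$ is a norm limit of multiples of $\mu_i$ by polynomials.
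\end{proof}

For $p=1$ this is in the spirit of \cite{Wa,Gr,Pi}, and we claim no novelty for the passage to the measures $|\mu_i|$.

\begin{remark}
Theorem \ref{thm:criterion} also tells us what a set which is not small must look like. For instance, if $E$ is not small $2$, then the set of $k$ for which $E\cap(E+k)$ is not Riesz meets every predictive set. In particular it meets the difference set of every set of positive upper density. More generally, a set which is not small $p$ must contain infinitely many translates of some configuration of $p$ points. We will build a set in which this happens for $p$ points but never for $p+1$.
\end{remark}

\section{Families of random hyperplanes}\label{sec:hyperplanes}

A Riesz product is built by repeatedly multiplying a polynomial $f$ by a polynomial $R$ in new frequencies. This places a translate of the whole spectrum of $f$ at every new frequency, which is what we must avoid. We will instead multiply each term $\hat f(k)e_k$ by its own $L^1$-approximation to $R$, in such a way that each non-zero new frequency occurs in at most $p$ of the approximations. This forces $R^{*(p+1)}$ to be close to $1$. The difficulty is to keep $R^{*p}$ concentrated on a small set.

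We will take $R$ to be an average of Riesz products indexed by random subsets of a finite set. Convolving Riesz products then corresponds to intersecting the subsets, and the problem becomes a combinatorial one. Below $\|\cdot\|$ is the total variation norm.

\begin{proposition}\label{prop:hyperplanes}
Let $p\in\N$, let $J$ be a finite set and let $\epsilon>0$. There exist a finite set $\Omega$, a probability measure $\pi$ on the subsets of $\Omega$, and real signed measures $\pi^j$ $(j\in J)$ of total mass $1$ on the subsets of $\Omega$, such that:
\begin{enumerate}[(i)]
\item Any $p$ sets in the support of $\pi$, not necessarily distinct, have a common point.
\item $\|\pi^j-\pi\|\le\epsilon$ for all $j\in J$.
\item For every non-empty $A\subset\Omega$, there are at most $p$ indices $j$ with $\pi^j\{S:S\supset A\}\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the set of all maps $\ell:J\to\{1,\ldots,p+1\}$. Choose a prime $q$ so large that
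$$\Big(1+\frac2{q-1}\Big)^{|L|}-1\le\epsilon.$$
Let $V:=\F_q^{p+1}$ and $\Omega:=(V\setminus\{0\})^L$. For $u\in V^L$ put
$$S(u):=\{\omega\in\Omega~:~u_\ell\cdot\omega_\ell=0\text{ for all }\ell\in L\}.$$
Let $m$ be the uniform probability measure on $V$, and let $\pi$ be the image of $m^{\otimes L}$ under $u\mapsto S(u)$. A system of $p$ homogeneous linear equations in $p+1$ unknowns has a non-zero solution. Applying this in each coordinate $\ell$ gives (i).

For $1\le c\le p+1$ define a signed measure of total mass $1$ on $V$ by
$$m_c:=\frac{m-q^{-c}\delta_0}{1-q^{-c}}=m+\frac{m-\delta_0}{q^c-1}.$$
Let $\pi^j$ be the image of $\bigotimes_{\ell\in L}m_{\ell(j)}$ under $u\mapsto S(u)$. Since $\|m_c-m\|\le2/(q-1)$, expanding the tensor product gives (ii).

Now let $A\subset\Omega$ be non-empty, and let $d_\ell$ be the dimension of the span of $\{\omega_\ell:\omega\in A\}$. Then $1\le d_\ell\le p+1$. We have $A\subset S(u)$ exactly when each $u_\ell$ annihilates the corresponding span. This annihilator contains $0$ and has $m$-measure $q^{-d_\ell}$. Hence
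$$\pi^j\{S:S\supset A\}=\prod_{\ell\in L}\frac{q^{-d_\ell}-q^{-\ell(j)}}{1-q^{-\ell(j)}},$$
which vanishes as soon as $\ell(j)=d_\ell$ for some $\ell$. Given any $p+1$ distinct indices, there is an $\ell\in L$ which maps them onto $\{1,\ldots,p+1\}$. One of them is sent to $d_\ell$, and for that index the product is zero. This proves (iii).
\end{proof}

\begin{remark}
The numbers $q^{-d}$ are the Fourier coefficients of the random matrix $uv^{T}$ over $\F_q$, familiar from the theory of the bilinear forms scheme \cite{De}. The point for us is that the non-trivial ones take just $p+1$ values, all of them small. So any one value can be erased at little cost, although $p$ hyperplanes always share a non-zero vector.
\end{remark}

\section{Small $p+1$ sets need not be small $p$}\label{sec:main}

Fix $p\in\N$ for this section and the next.

\begin{theorem}\label{thm:main}
Let $K\subset\N$ be infinite. There is a measure $\mu$ with $\mu(\T)=1$, whose spectrum $E$ consists of words on $K$, such that:
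\begin{enumerate}[(i)]
\item $\mu^{*p}$ is singular.
\item Any $p+1$ distinct translates of $E$ have finite intersection.
\end{enumerate}
Consequently $E$ is small $p+1$ but not small $p$.
\end{theorem}

The last sentence follows from (i), (ii) and Corollary \ref{cor:translates}.

\begin{remark}
If $E=\{n_j\}$ is listed in increasing order, then (ii) says that $n_{j+p}-n_j\to\infty$ as $|j|\to\infty$. By Corollary \ref{cor:translates} this gap condition makes the convolution of $p+1$ measures absolutely continuous, the case $p=1$ being Wallen's theorem. Theorem \ref{thm:main} shows that the number of factors cannot be reduced for any $p$.
\end{remark}

The construction proceeds in stages. \emph{Stage $n$} consists of:
\begin{itemize}
\item a finite set $\Omega_n$;
\item a probability measure $\pi_n$ on the subsets of $\Omega_n$ satisfying Proposition \ref{prop:hyperplanes}(i);
\item pairwise disjoint sets of places $I_{n,\omega}\subset K$ $(\omega\in\Omega_n)$, each of size $2^n4^{p+1}|\Omega_n|$.
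\end{itemize}
We put $I_n:=\bigcup_\omega I_{n,\omega}$ and $I_{<n}:=I_1\cup\cdots\cup I_{n-1}$, and we require every place in $I_n$ to exceed every place in $I_{<n}$.

For $S\subset\Omega_n$, and for a real signed measure $\rho$ on the subsets of $\Omega_n$, define
$$R_{n,S}:=\prod_{\omega\in S}r_{I_{n,\omega}},\qquad R_n[\rho]:=\sum_{S\subset\Omega_n}\rho(\{S\})R_{n,S},\qquad R_n:=R_n[\pi_n].$$
These are real polynomials whose spectra consist of words on $I_n$. Since $R_{n,S}\ge0$, we have $|R_n[\rho]|\le R_n[|\rho|]$. For a word $w$ on $I_n$, let $A(w)$ be the set of $\omega$ such that $w$ has a non-zero letter in $I_{n,\omega}$. Then
\begin{equation}\label{eq:coefficients}
\widehat{R_n[\rho]}(w)=2^{-|w|}\rho\{S:S\supset A(w)\}.
\end{equation}
Note that $A(w)$ is empty only for $w=0$. In particular $\int R_n[\rho]\,d\lambda$ is the total mass of $\rho$.

Part (i) of the theorem will come from the following more general statement.

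\begin{proposition}\label{prop:singular}
Given a sequence of stages, let $F_n$ be non-negative polynomials such that the spectrum of $F_n$ consists of words on $I_{<n}$,
$$F_{n+1}\ge F_nR_n\qquad\text{and}\qquad 0<\int F_1\,d\lambda\le\sup_n\int F_n\,d\lambda<\infty.$$
Then $\nu^{*p}$ is singular for every weak-star limit point $\nu$ of the sequence $F_n$.
\end{proposition}

\begin{proof}
Let $c_n:=\int F_n\,d\lambda$. By \eqref{eq:product}, $\int F_nR_n\,d\lambda=c_n$. So $c_n$ increases to a limit $c$, and $\nu(\T)=c$.

For $\omega\in\Omega_n$ put
$$Z_{n,\omega}:=\frac1{|I_{n,\omega}|}\sum_{i\in I_{n,\omega}}\operatorname{Re}e_{\theta_i},\qquad C_n:=\bigcup_{\omega\in\Omega_n}\{Z_{n,\omega}\ge2^{-p-1}\}.$$
The set $C_n$ is closed. Suppose that $\tau$ is a probability measure, $0\le a\le1$, and $\hat\tau(w)=a^{|w|}$ for all non-zero words $w$ on $I_{n,\omega}$. Under $\tau$ the functions $\operatorname{Re}e_{\theta_i}$, $i\in I_{n,\omega}$, are bounded by $1$, have mean $a$ and are uncorrelated. Chebyshev's inequality gives
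\begin{equation}\label{eq:chebyshev}
\tau\{|Z_{n,\omega}-a|\ge2^{-p-1}\}\le\frac{4^{p+1}}{|I_{n,\omega}|}=\frac{2^{-n}}{|\Omega_n|}.
\end{equation}
Taking $\tau=\lambda$ and $a=0$, and summing over $\omega$, we get $\lambda(C_n)\le2^{-n}$.

Now let $N>n$. Iterating the hypothesis,
$$F_N\ge\sum_S\pi_n(\{S\})\,h_S,\qquad\text{where } h_S:=F_nR_{n,S}R_{n+1}\cdots R_{N-1}\ge0.$$
By \eqref{eq:product}, $\hat h_S(w)=c_n2^{-|w|}$ for all words $w$ on $I_{n,\omega}$, provided that $\omega\in S$. Any sets $S_1,\ldots,S_p$ in the support of $\pi_n$ have a common point $\omega$. For this $\omega$, the probability measure
$$\tau:=c_n^{-p}\,h_{S_1}*\cdots*h_{S_p}$$
satisfies \eqref{eq:chebyshev} with $a=2^{-p}$, and so $\tau(C_n)\ge1-2^{-n}$. Averaging over $S_1,\ldots,S_p$ we obtain
$$\int_{C_n}F_N^{*p}\,d\lambda\ge c_n^p(1-2^{-n}).$$
Along a subsequence $F_N^{*p}$ converges weak-star to $\nu^{*p}$. Since $C_n$ is closed, $\nu^{*p}(C_n)\ge c_n^p(1-2^{-n})$, and the right hand side tends to $c^p=\nu^{*p}(\T)$. Thus $\bigcap_m\bigcup_{n\ge m}C_n$ is a Lebesgue null set which carries $\nu^{*p}$.
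\end{proof}

For part (ii) we need to see how a fixed configuration can sit inside a set of words.

\begin{lemma}\label{lem:ending}
Let $E$ be a set of words on $\bigcup_nI_n$ and let $t_0,\ldots,t_p\in\Z$. For all but finitely many $\gamma\in\bigcap_i(E-t_i)$ there are $n\in\N$, a non-zero word $w$ on $I_n$, and words $k_0,\ldots,k_p$ on $I_{<n}$ such that
$$\gamma+t_i=k_i+w\qquad\text{for }0\le i\le p.$$
\end{lemma}

\begin{proof}
Choose $n_0$ such that all places in $I_{n_0}$ exceed every $N(t_i-t_0)$. Discard the finitely many $\gamma$ for which $\gamma+t_0$ is a word on $I_{<n_0}$. For any other $\gamma$, the last non-zero letter of $\gamma+t_0$ lies in some $I_n$ with $n\ge n_0$. By (W2), all the words $\gamma+t_i$ have the same letters on $I_n\cup I_{n+1}\cup\cdots$. Let $w$ be their common part on $I_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct the stages together with polynomials $f_n$ and $F_n$ whose spectra consist of words on $I_{<n}$, and which satisfy $|f_n|\le F_n$ and $\hat f_n(0)=1$. Start with $f_1=F_1=1$.

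Given $f_n$ and $F_n$, apply Proposition \ref{prop:hyperplanes} with
$$J:=\supp(\hat f_n),\qquad\epsilon:=2^{-n}\Big/\sum_k|\hat f_n(k)|.$$
This gives $\Omega_n$, $\pi_n$ and signed measures $\pi_n^k$ for $k\in J$. Complete the stage by choosing the sets $I_{n,\omega}\subset K$. The non-negative measure
$$\beta_n:=\sum_{k\in J}|\hat f_n(k)|\,|\pi_n^k-\pi_n|$$
has mass at most $2^{-n}$. Define
$$f_{n+1}:=\sum_{k\in J}\hat f_n(k)\,e_k\,R_n[\pi_n^k],\qquad F_{n+1}:=F_nR_n+R_n[\beta_n].$$
Then
$$|f_{n+1}-f_nR_n|=\Big|\sum_{k\in J}\hat f_n(k)\,e_k\,R_n[\pi_n^k-\pi_n]\Big|\le R_n[\beta_n],$$
so $|f_{n+1}|\le F_{n+1}$. Also $\int F_{n+1}\,d\lambda\le\int F_n\,d\lambda+2^{-n}$, so all these integrals are at most $2$.

By (W1) and \eqref{eq:coefficients}, the only possible frequencies of $f_{n+1}$ are the words $k+w$ with $k\in J$ and $w$ a word on $I_n$, and
\begin{equation}\label{eq:recursion}
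\hat f_{n+1}(k+w)=\hat f_n(k)\,2^{-|w|}\,\pi_n^k\{S:S\supset A(w)\}.
\end{equation}
Since $\pi_n^k$ has total mass $1$, the case $w=0$ shows that $\hat f_{n+1}$ and $\hat f_n$ agree on all words on $I_{<n}$. This completes the induction.

Every Fourier coefficient of $f_n$ is eventually constant, and $\|f_n\|_1\le2$. Hence $f_n$ converges weak-star to a measure $\mu$ with $\mu(\T)=1$. Its spectrum $E$ consists of words on $\bigcup_nI_n\subset K$, and $\hat\mu=\hat f_n$ on the words on $I_{<n}$.

Let $\nu$ be a weak-star limit point of $F_n$. Then $|\mu|\le\nu$, so $|\mu^{*p}|\le\nu^{*p}$. By Proposition \ref{prop:singular}, $\mu^{*p}$ is singular. This is (i).

Let $w$ be a non-zero word on $I_n$. By \eqref{eq:recursion} and Proposition \ref{prop:hyperplanes}(iii), there are at most $p$ words $k$ on $I_{<n}$ with $k+w\in E$. If $t_0,\ldots,t_p$ are distinct and $\bigcap_i(E-t_i)$ were infinite, Lemma \ref{lem:ending} would produce $p+1$ such words for a single $w$. This proves (ii).
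\end{proof}

\section{Probability measures and Gaussian processes}\label{sec:positive}

The measure in Theorem \ref{thm:main} is complex, and so it is not the spectral measure of a process. We now remove this defect. The price is that the intersections of translates are no longer known to be finite, only to be Riesz sets.

\begin{theorem}\label{thm:positive}
There is a symmetric probability measure $\mu$ such that $\mu^{*p}$ is singular and any $p+1$ distinct translates of $E:=\supp(\hat\mu)$ intersect in a Riesz set. In particular $E$ is small $p+1$.
\end{theorem}

We recognise these Riesz sets by Meyer's localisation argument \cite{Me}, which is also used in \cite[Sections 6 and 7]{CW}.

\begin{lemma}\label{lem:meyer}
Let $X\subset\Z$ be finite. Suppose that for every $m$, all but finitely many elements of $Y\subset\Z$ lie in $X+U_m$. Then $Y$ is a Riesz set.
\end{lemma}

\begin{proof}
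Let $\mu\in M_Y$ and $\gamma\notin X$. By (W3) there is $m$ with $\gamma\notin X+U_m$. Take a discrete measure $\sigma$ with $\hat\sigma(\gamma)=1$ and $\hat\sigma=0$ on $X+U_m$, for instance the one with $\hat\sigma=1_{\gamma+U_m}$. Then $\sigma*\mu$ has finite spectrum, so $\sigma*\mu_s=\sigma*\mu-\sigma*\mu_a$ is absolutely continuous. It is also singular, because $\sigma$ is discrete. Hence it is zero and $\hat\mu_s(\gamma)=0$. Thus the singular measure $\mu_s$ has finite spectrum, and so $\mu_s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We construct stages and even non-negative polynomials $f_n$, whose spectra consist of words on $I_{<n}$, starting with $f_1=1$.

Given $f_n$, let $B:=\supp(\hat f_n)\setminus\{0\}$, and let $J$ be the set of classes $[k]:=\{k,-k\}$ with $k\in B$. Apply Proposition \ref{prop:hyperplanes} to $J$ with $\epsilon:=2^{-n}/\sum_k|\hat f_n(k)|$, and complete the stage as before. Put
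$$\beta_n:=\sum_{k\in B}|\hat f_n(k)|\,|\pi_n^{[k]}-\pi_n|,\qquad
f_{n+1}:=\hat f_n(0)R_n+R_n[\beta_n]+\sum_{k\in B}\hat f_n(k)\,e_k\,R_n[\pi_n^{[k]}].$$
Since $k$ and $-k$ are treated alike, $f_{n+1}$ is real and even. Moreover
$$f_{n+1}-f_nR_n=R_n[\beta_n]+\sum_{k\in B}\hat f_n(k)\,e_k\,R_n[\pi_n^{[k]}-\pi_n].$$
The last sum is real and is at most $R_n[\beta_n]$ in absolute value. Therefore $f_{n+1}\ge f_nR_n\ge0$.

By \eqref{eq:coefficients}, $\hat f_{n+1}$ and $\hat f_n$ agree on all non-zero words on $I_{<n}$, while
$$\hat f_n(0)\le\hat f_{n+1}(0)\le\hat f_n(0)+2^{-n}.$$
So $f_n$ converges weak-star to a symmetric non-negative measure $\nu$ with mass in $[1,2]$. Let $\mu:=\nu/\nu(\T)$. By Proposition \ref{prop:singular}, applied with $F_n=f_n$, the measure $\mu^{*p}$ is singular.

Let $w$ be a non-zero word on $I_n$. By Proposition \ref{prop:hyperplanes}(iii), the non-zero words $k$ on $I_{<n}$ with $k+w\in E$ lie in at most $p$ classes $[k]$.

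Now let $t_0,\ldots,t_p$ be distinct and let $Y:=\bigcap_i(E-t_i)$. Apart from finitely many exceptions, each $\gamma\in Y$ satisfies $\gamma+t_i=k_i+w$ as in Lemma \ref{lem:ending}. The $p+1$ words $k_i$ are distinct. So either some $k_i$ is $0$, or $k_i=-k_j$ for some $i\ne j$, and in the latter case $2k_i=t_i-t_j$. Since $\gamma-w=k_i-t_i$ for every $i$, in both cases $\gamma-w$ belongs to the finite set
$$X:=\{-t_i~:~0\le i\le p\}\cup\{y-t_i~:~2y=t_i-t_j\text{ for some }j\ne i\}.$$
Thus, up to a finite set, $Y\subset X+\bigcup_nW_n$, where $W_n$ is the finite set of words on $I_n$. By (W3), for each $m$ we have $W_n\subset U_m$ for all large $n$. Lemma \ref{lem:meyer} shows that $Y$ is a Riesz set, and Corollary \ref{cor:translates} shows that $E$ is small $p+1$.
\end{proof}

\begin{remark}
Consider a real centred stationary Gaussian process with spectral measure $\sigma$. The maximal spectral type of the shift on its $j$-th Wiener chaos is $\sigma^{*j}$ \cite[Chapter 14]{CFS}. So for every such process whose covariances vanish off the set $E$ of Theorem \ref{thm:positive}, all the chaoses of order greater than $p$ have absolutely continuous spectrum. For $\sigma=\mu$, all those of orders $1,\ldots,p$ have singular spectrum. Indeed, if $\mu^{*j}$ had an absolutely continuous part for some $j\le p$, then by positivity so would $\mu^{*p}$.
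\end{remark}

\begin{question}
Let $p\ge2$. Can the measure in Theorem \ref{thm:main} be chosen to be a probability measure?
\end{question}

\begin{question}
The sets which we constructed satisfy the stronger conclusion of Corollary \ref{cor:translates}. If $E$ is any small $p$ set and $\mu\in M_E$, must $|\mu|^{*p}$ be absolutely continuous?
\end{question}

\section{Rajchman sets need not be small}\label{sec:rajchman}

A set $E\subset\Z$ is a \emph{Rajchman set} if every measure whose Fourier coefficients tend to zero along $\Z\setminus E$ has Fourier coefficients tending to zero along $\Z$. Host and Parreau \cite{HP} proved that $E$ is a Rajchman set if and only if it contains no translate of a parallelepiped
$$\Big\{\sum_j\epsilon_js_j~:~\epsilon_j\in\{-1,0,1\},\ \epsilon_j=0\text{ for all but finitely many }j\Big\},$$
where $s_1<s_2<\cdots$ are natural numbers. Such a parallelepiped contains the spectrum of a Riesz product all of whose convolution powers are singular \cite[Chapter V, \S7]{Zy}. Hence every small $p$ set is a Rajchman set. In particular, the old question of whether Rajchman sets are Riesz (see \cite{Ro}) has a negative answer by \cite{Oh}. We now show that the small $p$ sets, even taken all together, do not exhaust the Rajchman sets.

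\begin{theorem}\label{thm:rajchman}
There is a Rajchman set which is not small $p$ for any $p$.
\end{theorem}

\begin{proof}
Choose pairwise disjoint infinite sets $K_p\subset\{p,p+1,\ldots\}$. Let $E_p$ be the set given by Theorem \ref{thm:main} for $p$ and $K_p$, and let $E:=\bigcup_pE_p$. Since $E\supset E_p$, it is not small $p$ for any $p$.

Suppose that $E$ contains the translate by $a$ of the parallelepiped generated by $s_1<s_2<\cdots$. Put $s_0:=0$ and $N:=N(s_1)$. The set
$$Y:=\bigcap_{i=0}^N(E-s_i)$$
contains $a+s_j$ for all $j>N$, so it is infinite.

All but finitely many $\gamma\in Y$ have a non-zero letter at a place exceeding all of $N(s_1),\ldots,N(s_N)$. By (W2), the words $\gamma+s_0,\ldots,\gamma+s_N$ share this letter. They therefore all belong to the same $E_p$. The words $\gamma$ and $\gamma+s_1$ differ at some place which is at most $N$. This place lies in $K_p$, so $p\le N$. Thus, up to a finite set,
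$$Y\subset\bigcup_{p=1}^N\bigcap_{i=0}^p(E_p-s_i).$$
The right hand side is finite by Theorem \ref{thm:main}(ii), which is a contradiction.
\end{proof}

Writing $\mathcal S_p$ for the class of small $p$ subsets of $\Z$, we have arrived at
$$\{\text{Riesz sets}\}=\mathcal S_1\subsetneq\mathcal S_2\subsetneq\mathcal S_3\subsetneq\cdots\subsetneq\bigcup_p\mathcal S_p\subsetneq\{\text{Rajchman sets}\}.$$

\begin{question}
Can a Rajchman set contain the spectrum of a probability measure all of whose convolution powers are singular?
\end{question}

\section{Small sets for compact abelian groups}\label{sec:groups}

Let $G$ be an infinite compact abelian group with Haar probability measure $\lambda$ and dual group $\Gamma$. We write $\Gamma$ additively and denote by $e_\gamma$ the character corresponding to $\gamma$. Riesz sets, small $p$ sets and linearly predictive sets in $\Gamma$ are defined as before.

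\begin{theorem}\label{thm:groups}
Let $p\in\N$.
\begin{enumerate}[(i)]
\item There is a measure $\mu$ on $G$ with $\mu(G)=1$ such that $\mu^{*p}$ is singular and any $p+1$ distinct translates of $\supp(\hat\mu)$ have finite intersection.
\item There is a symmetric probability measure $\mu$ on $G$ such that $\mu^{*p}$ is singular and any $p+1$ distinct translates of $\supp(\hat\mu)$ intersect in a Riesz set.
\end{enumerate}
In both cases $\supp(\hat\mu)$ is small $p+1$ but not small $p$.
\end{theorem}

We may replace $\Gamma$ by any infinite subgroup $\Gamma_0$. Indeed, the measures with spectrum in $\Gamma_0$ are those invariant under the annihilator $\Gamma_0^\perp$. They correspond to the measures on $G/\Gamma_0^\perp$, and this correspondence respects convolution, positivity, absolute continuity and singularity. Moreover, a non-empty intersection of translates of a set $E\subset\Gamma_0$ is a translate of an intersection of translates of $E$ by elements of $\Gamma_0$.

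If $\{\gamma:2\gamma=0\}$ is infinite, we take $\Gamma_0$ to be a countably infinite subgroup of it. Otherwise we take any countably infinite subgroup. So from now on $\Gamma$ is countable and
\begin{equation}\label{eq:cases}
\text{either $2\Gamma=\{0\}$, or $\{\gamma:2\gamma=0\}$ is finite.}
\end{equation}
In both cases the equation $2y=t$ has finitely many solutions for each $t\ne0$.

We need a substitute for Theorem \ref{thm:CW} and a substitute for the powers of $4$. The first is obtained by running the chain rule argument of \cite{CW} with Gram determinants in place of entropies. Fix a F{\o}lner sequence, that is, finite sets $B_n\subset\Gamma$ with $|B_n\cap(B_n+k)|/|B_n|\to1$ for all $k\in\Gamma$.

\begin{proposition}\label{prop:difference}
If $Q\subset\Gamma$ and $\limsup_n|Q\cap B_n|/|B_n|>0$, then $P:=(Q-Q)\setminus\{0\}$ is linearly predictive.
\end{proposition}

\begin{proof}
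Let $\sigma\ge0$ be singular, and let $\delta$ be the distance in $L^2(\sigma)$ from $1$ to the span of $\{e_k:k\in P\}$. Let $T_n$ be the Gram matrix of $(e_\gamma)_{\gamma\in B_n}$ in $L^2(\lambda+\sigma)$. List $B_n$ as $\gamma_1,\gamma_2,\ldots$, beginning with the elements of $Q$. The chain rule reads
$$\log\det T_n=\sum_i\log\operatorname{dist}^2\big(e_{\gamma_i},\operatorname{Span}\{e_{\gamma_j}:j<i\}\big),$$
with distances taken in $L^2(\lambda+\sigma)$. Each term is non-negative, since the characters are orthonormal in $L^2(\lambda)$. If $\gamma_i\in Q$, then multiplying by $e_{-\gamma_i}$ shows that the term is at least $\log(1+\delta^2)$. Hence
$$\log\det T_n\ge|Q\cap B_n|\log(1+\delta^2).$$
It remains to prove the zero entropy statement $\log\det T_n=o(|B_n|)$.

Let $\phi$ be a strictly positive polynomial, and let $T_n'$ be the Gram matrix of the same characters in $L^2(\phi\lambda)$. The eigenvalues of $T_n'$ are the numbers $\int|\psi_i|^2\phi\,d\lambda$, for some basis $\psi_i$ of the span of these characters which is orthonormal in $L^2(\lambda)$. Since $\sum_i|\psi_i|^2=|B_n|$ everywhere, Jensen's inequality gives
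$$\log\det T_n'\ge|B_n|\int\log\phi\,d\lambda.$$
Applying $\log x\le x-1$ to the eigenvalues of $T_nT_n'$, which are positive, gives
$$\log\det T_n+\log\det T_n'\le\tr(T_nT_n')-|B_n|.$$
Finally,
$$\frac{\tr(T_nT_n')}{|B_n|}=\sum_k\frac{|B_n\cap(B_n+k)|}{|B_n|}\,\hat\phi(k)\int e_k\,d(\lambda+\sigma)\longrightarrow\int\phi\,d(\lambda+\sigma).$$
Together these give
$$\limsup_n\frac{\log\det T_n}{|B_n|}\le\int(\phi-1-\log\phi)\,d\lambda+\int\phi\,d\sigma.$$
By uniform approximation this holds for every continuous $\phi>0$.

Given $0<\eta<1$, take a compact $\lambda$-null set $C$ with $\sigma(G\setminus C)<\eta$. Choose a continuous $\phi$ with $\eta\le\phi\le1$ which equals $\eta$ on $C$ and equals $1$ outside an open set of Haar measure less than $\eta/\log(1/\eta)$. The right hand side is then at most $\eta(2+\sigma(G))$. Since $\eta$ is arbitrary, $\delta=0$.
\end{proof}

It follows that the complement of a finite set $D\subset\Gamma$ is linearly predictive. To see this, take $Q$ maximal subject to $(Q-Q)\cap D\subset\{0\}$. Finitely many translates of $Q$ cover $\Gamma$, so Proposition \ref{prop:difference} applies. This special case can also be seen directly: if $h\in L^2(\sigma)$ is orthogonal to all but finitely many characters, then $h\sigma$ is a singular measure with finite spectrum, and so it is zero.

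For the second substitute, fix a dense sequence $g_1,g_2,\ldots$ in $G$ and redefine
$$U_m:=\{\gamma\in\Gamma~:~|e_\gamma(g_j)-1|\le2^{-m}\text{ for }1\le j\le m\}.$$

\begin{lemma}\label{lem:letters}
There are non-zero $\theta_1,\theta_2,\ldots\in\Gamma$ for which (W1), (W2) and (W3) hold. Further, if $X\subset\Gamma$ is finite and $\gamma\notin X+U_m$, then there is a discrete measure $\sigma$ with $\hat\sigma(\gamma)=1$ and $\hat\sigma=0$ on $X+U_m$.
\end{lemma}

\begin{proof}
Let $\Psi_m(\gamma):=(e_\gamma(g_j))_{j\le m}$, a homomorphism from $\Gamma$ to the $m$-dimensional torus. Cover the torus by finitely many sets of small diameter. One of them contains the images of infinitely many $\gamma$, and taking differences shows that $U_m$ is infinite.

Enumerate $\Gamma$ as $\gamma_1=0,\gamma_2,\ldots$. Suppose that $\theta_1,\ldots,\theta_{i-1}$ have been chosen, and let $W$ be the set of words on $\{1,\ldots,i-1\}$. Put
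$$D_i:=\{\pm\gamma_1,\ldots,\pm\gamma_i\}+W-W.$$
Choose $\theta_i\in U_i\setminus D_i$. In the second case of \eqref{eq:cases}, require also that $2\theta_i\notin D_i$; this excludes only finitely many more elements. Then the difference of two distinct elements of $\{0,\theta_i,-\theta_i\}$ is never in $D_i$. So if two lists of letters last differ at the place $i$, the difference of their sums is not among $\gamma_1,\ldots,\gamma_i$. This gives (W1), and (W2) with $N(\gamma_n)=n$. Property (W3) holds because the $g_j$ are dense and $\sum_{i>m}2^{-i}=2^{-m}$.

The set $X+U_m$ is the preimage under $\Psi_m$ of a closed subset of the torus. Take a smooth function $\Phi$ on the torus which vanishes on this closed set and equals $1$ at $\Psi_m(\gamma)$. Its Fourier series converges absolutely, so $\Phi\circ\Psi_m$ is the transform of a discrete measure on $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
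Use the sequence $\theta_i$ of Lemma \ref{lem:letters} and set
$$r_I:=\prod_{i\in I}\Big(1+\frac12\sum_{\gamma\in\{\theta_i,-\theta_i\}}e_\gamma\Big).$$
Each factor is $1+\operatorname{Re}e_{\theta_i}$ or, if $2\theta_i=0$, it is $1+\frac12e_{\theta_i}$. So $r_I$ is again even and non-negative, with coefficient $2^{-|w|}$ at every word $w$ on $I$ and no other frequencies.

The proofs in Sections \ref{sec:prediction}, \ref{sec:main} and \ref{sec:positive} used only the following facts about $\Z$:
\begin{enumerate}[(a)]
\item Complements of finite sets are linearly predictive (in Corollary \ref{cor:translates}).
\item Properties (W1)--(W3) hold, and $r_I$ has the properties just listed.
\item There is a discrete measure as required in the proof of Lemma \ref{lem:meyer}.
\item The equation $2y=t$ has finitely many solutions when $t\ne0$ (for the finiteness of $X$ in the proof of Theorem \ref{thm:positive}).
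\end{enumerate}
For $\Gamma$, (a) follows from Proposition \ref{prop:difference}, (b) and (c) from Lemma \ref{lem:letters} and the previous paragraph, and (d) from \eqref{eq:cases}. The proofs of Corollary \ref{cor:translates} and of Theorems \ref{thm:main} and \ref{thm:positive} therefore apply without change.
\end{proof}

\end{document}
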